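\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf A}
\newcommand{\bL}{\mathbf L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dist}{dist}

\title[Inertial manifolds for damped hyperbolic equations]
{Inertial manifolds for singularly perturbed hyperbolic equations with supercritical growth and no spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^3$ be an arbitrary bounded open set. We study the damped hyperbolic equations
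\[
\eps u_{tt}+u_t-\sum_{ij}(a_{ij}(x)u_{x_j})_{x_i}=f(x,u),\qquad u|_{\partial\Omega}=0,
\]
with measurable coefficients. The function $f$ may have any polynomial growth, and even exponential growth, so weak solutions are not known to be unique. We impose a generic nonresonance condition on the equilibria. We prove that for small $\eps$ there is a finite-dimensional inertial manifold of class $C^k$, which attracts the weak solutions obtained by truncation at any prescribed exponential rate. The reduced equations live on one open subset of $\R^m$. As $\eps\to0$ they converge in $C^k$ to a reduced equation of the parabolic limit. No spectral gap is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Hale and Raugel \cite{HR} compared the global attractor of
\[
\eps u_{tt}+u_t-\Delta u=f(u)+g(x)
\]
on a regular bounded domain with the attractor of the parabolic equation obtained for $\eps=0$. They proved upper semicontinuity at $\eps=0$ for subcritical $f$, and later lower semicontinuity when the equilibria are hyperbolic \cite{HR2}. Prizzi and Rybakowski \cite{PR} obtained upper semicontinuity for arbitrary domains, measurable coefficients and cubic growth. Prizzi \cite{P} improved the topology of the convergence.

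These theorems compare two sets. Behind them lies a stronger question: do both equations reduce, for large times, to ordinary differential equations on the same space, with nearby vector fields? Such a reduction is provided by an \emph{inertial manifold} \cite{FST}, that is, a finite-dimensional, positively invariant manifold which attracts all solutions exponentially.

Mora and Sol\`a-Morales \cite{MS2} obtained this reduction in one space dimension. They also showed that it can fail when $\eps$ is large \cite{MS1}. Chepyzhov, Kostianko and Zelik \cite{CKZ} found the optimal spectral gap condition for the abstract equation. It requires a gap between consecutive eigenvalues of the elliptic operator that exceeds twice the Lipschitz constant of the nonlinearity. In three dimensions such gaps are exceptional. For parabolic equations on special domains they can be replaced by spatial averaging \cite{MPS}. In general, however, normally hyperbolic inertial manifolds need not exist \cite{MSS}. See \cite{Z2} for a survey.

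A second obstacle is the growth of $f$. On smooth domains the cubic bound can be raised to a quintic one \cite{KSZ}, and beyond that uniqueness of weak solutions is open. Zelik \cite{Z} proved that on a smooth bounded domain, and for small $\eps$, the attractor of a supercritical equation nevertheless consists of regular solutions.

This paper overcomes both obstacles for generic nonlinearities. We now fix the notation and state the result.

\begin{assumption}\label{A1}
$\Omega\subset\R^3$ is bounded and open. The functions $a_{ij}=a_{ji}\in L^\infty(\Omega)$ form a uniformly positive definite matrix.
\end{assumption}

Let $\bA$ be the Dirichlet realization of $-\sum(a_{ij}u_{x_j})_{x_i}$ in $H_0=L^2(\Omega)$. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $H_0$. We put $H_1=H^1_0(\Omega)$, with norm $|u|_1=|\bA^{1/2}u|$. Recall that $D(\bA)\subset L^\infty(\Omega)$. The equations are
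\[
\eps u_{tt}+u_t+\bA u=f(x,u),\tag{$H_\eps$}
\]
\[
u_t+\bA u=f(x,u).\tag{$P$}
\]
We often omit $x$, and we set $F(x,u)=\int_0^uf(x,s)\,ds$.

\begin{assumption}\label{A2}
$f$ is measurable in $x$ and $C^\infty$ in $u$. Each derivative $\partial_u^lf$, $l\ge0$, is bounded when $u$ is bounded. There are constants $R$ and $C_0$ such that
\[
uf\le0\ \text{ for }|u|\ge R,\qquad \partial_uf\le C_0,\qquad |f|\le C_0(1+u^2+|F|).
\]
\end{assumption}

This covers $g(x)-\sinh u$. It also covers every polynomial of odd degree with bounded coefficients whose leading coefficient is at most a negative constant. The bounded solutions of $(P)$ have a global attractor $\cA$, and $|u|\le R$ on it. For an equilibrium $e$, let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of $\bL_e=\bA-\partial_uf(x,e)$, and let $\varphi_j$ be orthonormal eigenfunctions.

\begin{assumption}\label{A3}
At every equilibrium of $(P)$,
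\[
\lambda_j\ne\lambda_{i_1}+\dots+\lambda_{i_l}\qquad\text{for all $l\ge2$ and all }j,i_1,\dots,i_l .
\]
\end{assumption}

Since $0=0+0$, the equilibria are then hyperbolic, and so they are finite in number. Multiple eigenvalues are allowed.

We put
\[
\|(u,v)\|_\eps^2=|u|_1^2+\eps|v|^2,\qquad \mathcal E(u,v)=\|(u,v)\|_\eps^2+\int_\Omega|F(x,u)|\,dx .
\]
Let $f_n(x,u)=f(x,\max(-n,\min(u,n)))$. For initial data with $\mathcal E<\infty$, equation $(H_\eps)$ with $f_n$ in place of $f$ has a unique global solution. A \emph{weak solution} of $(H_\eps)$ will mean any limit of a subsequence of these solutions, taken weakly in $H_1\times H_0$ at each time. This is the classical construction of Strauss \cite{Sa}. For cubic growth it gives the unique mild solution used in \cite{PR}.

\begin{theorem}\label{main}
Let Assumptions \ref{A1}--\ref{A3} hold, and let $k\ge1$ and $\nu>0$. There are $m\in\mathbb N$, $\eps_0>0$ and a smooth bounded open set $U\subset\R^m$ with the following property. For each $\eps\in[0,\eps_0]$ there are a $C^k$ vector field $V_\eps$ on $\overline U$, pointing strictly inward on $\partial U$, and a $C^{k+1}$ embedding $\Phi_\eps\colon\overline U\to D(\bA)$, such that:
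\begin{enumerate}
\item If $\dot p=V_\eps(p)$, then $\Phi_\eps(p(t))$ solves $(H_\eps)$, or $(P)$ when $\eps=0$. Thus
\[
\cM_\eps=\{(\Phi_\eps(p),D\Phi_\eps(p)V_\eps(p))\mid p\in\overline U\}
\]
is a positively invariant manifold. Moreover, $\cA\subset\Phi_0(U)$.
\item $V_\eps\to V_0$ in $C^k$ and $\Phi_\eps\to\Phi_0$ in $C^{k+1}$ as $\eps\to0$.
\item For every $\rho>0$ there is a $C_\rho$, independent of $\eps\in\,]0,\eps_0]$, such that every weak solution with $\mathcal E(u(0),u_t(0))\le\rho$ satisfies
\[
\inf_{\xi\in\cM_\eps}\|(u(t),u_t(t))-\xi\|_\eps\le C_\rho e^{-\nu t},\qquad t\ge0.
\]
\item For every weak solution $u$ there is a solution $\bar u$ on $\cM_\eps$, defined for large $t$, with $\|(u-\bar u,u_t-\bar u_t)\|_\eps=O(e^{-\nu t})$.
\item The maximal invariant subset $\cA_\eps$ of $\cM_\eps$ attracts the weak solutions in the norm of $H_1\times H_0$, uniformly for $\mathcal E(u(0),u_t(0))\le\rho$.
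\end{enumerate}
\end{theorem}

So, for large times, the singular perturbation is a regular $C^k$ perturbation of one ordinary differential equation. The hypothesis on the equilibria is generic:

\begin{theorem}\label{generic}
Let Assumptions \ref{A1} and \ref{A2} hold, and suppose that $f(x,u)/u\to-\infty$ as $|u|\to\infty$, uniformly in $x$. Then $f(x,u)+g(x)+bu$ satisfies Assumption \ref{A3} for a residual set of $(g,b)\in L^\infty(\Omega)\times\R$.
\end{theorem}

The manifolds need not be normally hyperbolic, and they need not be graphs over the first eigenfunctions of $\bA$. We obtain no explicit bounds for $m$ or $\eps_0$, and we do not treat resonant equilibria. The final remark shows that $\Omega$ cannot be allowed to be unbounded in general.

The proof follows the attractor downward, one equilibrium at a time. At each equilibrium the manifold built so far must be enlarged, and the new directions must then be continued backward in time. We do this by attaching them to very fast eigenfunctions at the earlier equilibria. They are steered into place by a correction in the slow modes that vanishes to high order on the stable manifold. No persistence theorem applies to such a manifold, so the construction is carried out for all small $\eps$ at once. It must also avoid differentiating the semiflow in time.

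Several tools come from earlier work. Lemma \ref{compact} combines the logarithmic convexity of Agmon and Nirenberg \cite{AN} with \L ojasiewicz's length estimate. Bounds of this type were linked to finite-dimensional reduction by Romanov \cite{Ro}. Lemma \ref{koopman} adapts Sternberg's method \cite{St}; see \cite{Bu} for stable equilibria of semiflows. Local invariant manifolds tangent to nonresonant spectral subspaces are studied in \cite{CFL}. Smooth extensions of inertial manifolds, which need not be invariant, are built under a gap condition in \cite{KZ}. Lemma \ref{passage} is a version of the section theorem of \cite{HPS}. The relative energy in Lemma \ref{relative} is the one used for weak--strong uniqueness in \cite{Su}.

\section{Preliminaries}

\subsection*{Regular families}
A family of maps $h=(h_\eps)$ between Banach spaces is \emph{regular of class $r$} near a compact set if, on some neighborhood and for small $\eps\ge0$, the $h_\eps$ are bounded in $C^r$ and $h_\eps\to h_0$ uniformly. On a ball of radius $\rho$ with center $x$ we have the interpolation inequality
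\begin{equation}\label{interp}
\|D^lh(x)\|\le C\bigl(\rho^{-l}\sup\|h\|+\rho^{r-l}\sup\|D^rh\|\bigr),\qquad l<r .
\end{equation}
Hence the derivatives of order less than $r$ converge as well. Compositions, implicit functions and finite-dimensional flows formed from regular families are therefore regular.

We usually drop the index $\eps$. Compact sets and rank conditions refer to $\eps=0$, and the word ``near'' includes the requirement that $\eps$ be small. The constructions of Section 3 lose a number of derivatives that is bounded in terms of the number of equilibria alone. We therefore start with a large $r$ and simply say ``regular''.

\subsection*{A smooth semiflow}
Until the end of Proposition \ref{exist} we replace $f(x,u)$ by $f(x,\chi(u))$. Here $\chi$ is smooth, nondecreasing, constant for large $|u|$, and equal to $u$ for $|u|\le R+1$. This changes nothing in an $L^\infty$-neighborhood of $\cA$.

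The Nemitski operator is still not smooth on $H_1$, so we pass to the unknown $y=u_t-\kappa u$, where $\kappa>\sup|\partial_uf|$. Put $Z=H_1\times H_0$ and $X=H_1\times\{0\}$. For $z=(y,w)\in Z$, let $u=\mathbf u_\eps(z)\in D(\bA)$ be the unique solution of
\begin{equation}\label{ell}
\bA u+(\kappa+\eps\kappa^2)u-f(u)=-(1+\eps\kappa)y-\sqrt\eps\,w ,
\end{equation}
and let $G_\eps(z)=\partial_uf(u)(y+\kappa u)-\kappa f(u)$. Since $D(\bA)\subset L^\infty$, the maps $\mathbf u_\eps\colon Z\to D(\bA)$ and $G_\eps\colon Z\to H_0$ are regular of every class on bounded sets. Also $G_\eps$ has linear growth. Consider
\begin{equation}\label{yeq}
\eps y_{tt}+y_t+\bA y=G_\eps(y,\sqrt\eps\,y_t).
\end{equation}

If $y$ solves \eqref{yeq}, then $u=\mathbf u_\eps(y,\sqrt\eps y_t)$ solves $(H_\eps)$, or $(P)$ if $\eps=0$. Indeed, differentiate \eqref{ell} in time and use \eqref{yeq}. The coercive operator $\bA+\kappa+\eps\kappa^2-\partial_uf(u)$ is then seen to map both $u_t$ and $y+\kappa u$ to
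\[
\bA y-\partial_uf(u)(y+\kappa u)+\kappa f(u)-\eps\kappa y_t .
\]
So $u_t=y+\kappa u$, and \eqref{ell} becomes $(H_\eps)$.

By means of $\mathbf u_0$ we identify $\cA$ with a compact subset of $X$. An equilibrium $e$ becomes the point $(-\kappa e,0)$ for every $\eps$, and we call this point $e$ as well. The linearization of \eqref{yeq} there is $\eps y_{tt}+y_t+\bL_ey=0$.

Let $\bL$ be $\bA$ or $\bL_e$. Let $\cT_\eps(t)$ be the solution operator of $\eps y_{tt}+y_t+\bL y=0$, acting on $(y,\sqrt\eps y_t)\in Z$, and put $\cK_\eps(t)h=\cT_\eps(t)(0,h/\sqrt\eps)$. For $t>0$ put
\[
\cT_0(t)(y,w)=(e^{-t\bL}y,0),\qquad \cK_0(t)h=(e^{-t\bL}h,0).
\]
Given $J$ with $\lambda_{J+1}>0$, and $\eps$ small, define
\[
\mu_j=\frac{2\lambda_j}{1+\sqrt{1-4\eps\lambda_j}},\qquad j\le J .
\]
The vectors $(\varphi_j,-\sqrt\eps\mu_j\varphi_j)$ are eigenvectors of $\cT_\eps(t)$ with eigenvalues $e^{-\mu_jt}$. Let $P_J$ be the projection onto their span along the invariant complement, let $\ell_1,\dots,\ell_J$ be its coordinates, and put $Q_J=I-P_J$.

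\begin{lemma}\label{linear}
On bounded time intervals, $\|\cT_\eps(t)\|\le C$ and $\|\cK_\eps(t)\|_{H_0\to Z}\le Ct^{-1/2}$. Both operators converge in norm as $\eps\to0$, locally uniformly for $t>0$. So does $P_J$. For $\eps$ small depending on $J$, and with $C$ independent of $J$,
\[
\|\cT_\eps(t)Q_J\|+t^{1/2}\|Q_J\cK_\eps(t)\|\le Ce^{-\lambda_{J+1}t/2},\qquad t>0.
\]
\end{lemma}

\begin{proof}
Consider one mode $\eps\eta''+\eta'+\lambda\eta=0$, with the norm $((1+|\lambda|)\eta^2+\eps\eta'^2)^{1/2}$.

If $\eps\lambda\le1/8$, the decay rates are $\mu\ge\lambda$ and $1/\eps-\mu\ge1/(2\eps)$. The angle between the two eigenvectors is bounded below. The datum $\eta=0$, $\eta'=1/\eps$ has components of size $O((1+|\lambda|)^{1/2})$ and $O(\eps^{-1/2})$ along them.

If $\eps\lambda\ge1/8$, we use the time $t/\eps$ and the usual energy estimate. This gives decay like $e^{-ct/\eps}$, with $c$ independent of $\lambda$.

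The bounds follow. For $t\ge t_0>0$ the high modes are uniformly small, and each fixed mode converges. This gives the convergence in norm.
\end{proof}

The formula
\[
S_tz=\cT(t)z+\int_0^t\cK(t-s)G(S_sz)\,ds,\qquad \bL=\bA,
\]
defines the semiflow $S_t=S_t^\eps$ of \eqref{yeq}. By Lemma \ref{linear} and the singular Gronwall inequality, $S_t$ is bounded in every $C^r$ on bounded sets, for bounded $t$. It is regular, locally uniformly for $t>0$. On compact subsets of $X$ the convergence $S_t^\eps\to S_t^0$ is uniform down to $t=0$. For $\eps>0$ the semiflow is not differentiable in $t$.

Let $E(u)=\frac12|u|_1^2-\int F(x,u)\,dx$.

\begin{lemma}\label{compact}
Let $\eps=0$.
\begin{enumerate}
\item $S_t$ is injective on $\cA$. For $z\in\cA$, the map $DS_t(z)\colon X\to X$ is injective and has dense range.
\item The normalized differences of points of $\cA$ form a relatively compact set.
\item Let $(z,\xi)$ range over a compact subset of $\cA\times(X\setminus0)$, and let $t\ge0$. Then the normalized vectors $DS_t(z)\xi$ form a relatively compact set. The same holds in $X^*$ for the normalized covectors $\zeta\circ DS_t(S_{-t}z)$, if $(z,\zeta)$ ranges over a compact subset of $\cA\times(X^*\setminus0)$.
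\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the finite set of values of $E$ at equilibria. Hyperbolicity and compactness give $\dist(E(u),\mathcal C)\le C|u_t|^2$ on $\cA$. Since $\dot E=-|u_t|^2$, we get
\[
|u_t|\le-C\dist(E,\mathcal C)^{-1/2}\dot E .
\]
We integrate this and use $\|u_t(t+1)\|_{L^\infty}\le C|u_t(t)|$. The result is $\int_\R\|u_t\|_{L^\infty}dt\le C$ for all orbits in $\cA$.

Differences of such orbits, tangent vectors along them, and covectors in reversed time all solve equations
\[
\omega_t+\bA\omega=c(t)\omega,\qquad \|c\|_{L^\infty}\le C,\qquad \int\|c_t\|_{L^\infty}dt\le C .
\]
The quotient $\Lambda=\langle(\bA-c)\omega,\omega\rangle/|\omega|^2$ satisfies
\[
(\log|\omega|)'=-\Lambda,\qquad
\Lambda'=-2\frac{|(\bA-c-\Lambda)\omega|^2}{|\omega|^2}-\frac{\langle c_t\omega,\omega\rangle}{|\omega|^2}\le\|c_t\|_{L^\infty}.
\]
So a nonzero solution never vanishes, and $\Lambda(t)\le\Lambda(t_0)+C$ for $t\ge t_0$. For a difference of complete orbits we even have $\Lambda\le C+1$. Otherwise $\Lambda\ge1$ at all earlier times, and $\omega$ would be unbounded. In the situation of (3), $\Lambda$ is bounded at a fixed initial time by compactness. In all cases we obtain $|\omega(t)|\le C|\omega(t+1)|$.

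Let $\xi(t)$ be the corresponding difference or tangent vector for \eqref{yeq}. By \eqref{ell} and parabolic smoothing,
\[
|\omega(t)|\le C\|\xi(t)\|,\qquad \|\xi(t+\tau)\|\le C_\tau|\omega(t)|\quad(\tau>0).
\]
Thus the two linear evolutions factor through each other by bounded maps, and so do their adjoints. Nonvanishing therefore passes to $\xi$ and to covectors, which proves (1). After a fixed time, so does the inequality $\|\xi(t)\|\le C\|\xi(t+1)\|$. The time-one evolution operators map the unit ball into a fixed compact set, and so do the adjoints of the operators $DS_1(z)$, $z\in\cA$. This proves (2) and (3).
\end{proof}

In particular, the vectors in (2) and (3) satisfy $\|\xi\|\le2\|P_n\xi\|$ for large $n$. The covectors satisfy $\|\zeta\|\le2\|\zeta|_{P_nX}\|$.

\begin{lemma}\label{koopman}
For every equilibrium $e$ and all $j$ and $r$ there is a real-valued family $\psi_j$, regular of class $r$ near $e$, such that
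\[
\psi_j(e)=0,\qquad D\psi_j(e)=\ell_j,\qquad \psi_j\circ S_t=e^{-\mu_jt}\psi_j\quad(0<t\le1).
\]
\end{lemma}

\begin{proof}
Translate $e$ to $0$. Put $S=S_1$, $\mathbf D=DS_1^0(0)$ and $\sigma=e^{-\mu_j}$. It suffices to solve $\psi\circ S=\sigma\psi$ with $D\psi(0)=\ell_j$. Indeed, $e^{\mu_jt}\psi\circ S_t$ is then $1$-periodic in $t$, and $\psi_j=\int_1^2e^{\mu_jt}\psi\circ S_t\,dt$ has the required properties. Write $\varrho=\psi\circ S-\sigma\psi$ for the error of an approximate solution $\psi$.

\emph{Step 1.} On continuous homogeneous polynomials of degree $l\ge2$, the operator $h\mapsto h\circ\mathbf D$ is a norm limit of operators of finite rank. Evaluating an eigenvector on tuples of the $\varphi_i$ shows that its nonzero eigenvalues have the form $e^{-\lambda_{i_1}-\dots-\lambda_{i_l}}$. By Assumption \ref{A3}, the operator $h\mapsto h\circ DS(0)-\sigma h$ is invertible for $\eps=0$, and hence for small $\eps$. Solving degree by degree, we find a polynomial $\psi$ for which $\varrho$ vanishes at $0$ to any prescribed order.

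\emph{Step 2.} Split $Z=Z^u\oplus Z^s$ according to $\mathbf D$. The local unstable manifolds form a regular family of graphs over the finite-dimensional space $Z^u$. We straighten them. In the new coordinates $(\xi,\eta)$ we have $S(\xi,0)=(g(\xi),0)$, with $g$ expanding. Fix $b>\max(1,\|\mathbf D\|)+1$.

Given $N$, we arrange that $\varrho=O(\|\eta\|^N)$. For $i=0,\dots,N-1$ in turn, we add to $\psi$ a term $a(\xi)[\eta]$ that is homogeneous of degree $i$ in $\eta$. It removes the Taylor coefficient $\varrho_i(\xi)$ of order $i$ provided that
\begin{equation}\label{cocycle}
\mathcal C(\xi)a(g\xi)-\sigma a(\xi)=-\varrho_i(\xi),\qquad \mathcal C(\xi)a=a\circ D_\eta S^s(\xi,0).
\end{equation}
We claim that for each $l$ there is an $l'$ with the following property. If $\varrho_i$ is regular of class $l'$ and vanishes to order $l'$ at $0$, then \eqref{cocycle} has a solution near $0$ with the same properties for $l$.

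Let $\mathcal C_0$ be the value of $\mathcal C(0)$ at $\eps=0$; it is a compact operator. Choose $\theta>b^{l+1}$ so that no point of its spectrum has modulus $e^{-\lambda_j}/\theta$. After a cutoff in a small ball, we may assume that $g$ is an expanding diffeomorphism of $Z^u$ and that $\mathcal C$ is uniformly close to $\mathcal C_0$. Outside the ball, $g$ is linear, $\mathcal C=\mathcal C_0$ and $\varrho_i=0$.

For $\xi\neq0$, equation \eqref{cocycle} is a linear equation for the sequence $(\theta^{-n}a(g^n\xi))_{n\in\mathbb Z}$. By the choice of $\theta$, it is uniquely solvable in $\ell^\infty$. Uniqueness makes $a$ well defined on $Z^u\setminus0$.

Let $\xi$ vary in a compact shell that meets every nonzero orbit. The map $g^{-1}$ is a contraction. So if $l'$ is large, the coefficients and the right-hand side have bounded $\xi$-derivatives up to order $l+1$, as elements of $\ell^\infty$. The solution has the same property. At the point $g^{-n}\xi$, $n\ge0$, the derivatives of $a$ up to order $l$ are therefore $O(\theta^{-n}b^{ln})$, and these tend to $0$. Convergence as $\eps\to0$ follows from the same linear equation. This proves the claim.

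Each new term changes the later coefficients $\varrho_i$ by expressions that involve at most $N$ derivatives of $a$. If the order in Step 1 is high enough, all $N$ stages can therefore be performed.

\emph{Step 3.} Take a cutoff $\chi=\chi(\xi/\delta)$, and put $\tilde S=\mathbf D+\chi(S-\mathbf D)$ on the strip $\|\eta\|<\delta$. Use a norm in which $\mathbf D$ contracts $Z^s$. For small $\delta$ and $\eps$ we have $\|\tilde S^s(\xi,\eta)\|\le\vartheta\|\eta\|$ and $\|D\tilde S\|<b$, where $\vartheta<1$ and $b$ do not depend on $N$.

The derivatives of $(\chi\varrho)\circ\tilde S^n$ up to order $r$ are $O(\vartheta^{(N-r)n}b^{rn})$. For large $N$, the series in
\[
\psi+\sum_{n\ge0}\sigma^{-n-1}(\chi\varrho)\circ\tilde S^n
\]
thus converges in $C^r$, uniformly in $\eps$. This function solves the equation near $0$, and its derivative at $0$ is $\ell_j$.
\end{proof}

We write $\pi_J=(\psi_1,\dots,\psi_J)$ and $\Lambda=\operatorname{diag}(\mu_1,\dots,\mu_J)$. We identify the range of $Q_J$ with its value at $\eps=0$ by projecting onto the latter. Then $(x,q)=(\pi_Jz,Q_J(z-e))$ is a regular chart near $e$, in which
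\begin{equation}\label{chart}
S_t(x,q)=(e^{-t\Lambda}x,Y_t(x,q)),\qquad DY_t(0,0)=(0,\cT(t)Q_J).
\end{equation}

\section{Proof of the main result}

We add to $E$ small smooth functions that are constant near each equilibrium. In this way we may assume that $E$ separates the equilibria, while $\dot E<0$ still holds at all other points of $\cA$. For a number $c$ that is not the value of $E$ at an equilibrium, put
\[
\cA^c=\cA\cap\{E\ge c\},\qquad \Sigma^c=\cA\cap\{E=c\}.
\]
The sets $W^s(e)$ and $W^u(e)$ are the stable and unstable sets of $e$ within $\cA$.

A \emph{model} is a regular family $V$ of vector fields on a finite-dimensional manifold. Its flow is denoted by $\phi_t$. A \emph{solution} for the model is a regular family $\iota$ of maps into $Z$ such that
\[
S_t\iota(p)=\iota(\phi_tp)
\]
along orbit segments in the domain of $\iota$. It is an \emph{integral manifold along} a compact set $\cA'\subset\cA$ if $\iota_0$ is an embedding whose image contains $\cA'$.

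Our models contain a copy of part of $\cA$, on which $V_0$ induces the true flow. We use the same symbols for subsets of $\cA$ and for their copies. The \emph{diagonal} consists of the pairs $(p,z)$ in which $p$ is the copy of $z$.

Three elementary facts will be used repeatedly.
\begin{itemize}
\item A germ of a solution at $p$ is \emph{transported} to the germ $S_t\circ\iota\circ\phi_{-t}$ at $\phi_tp$. Here $t$ is a constant.
\item Germs that are locally compatible along a compact set define a map near that set.
\item An immersion that is injective on a compact set is an embedding near it.
\end{itemize}

Suppose that near $e$ the model is linear, diagonal and hyperbolic in some regular chart $p=(p^u,p^s)$. An \emph{invariant graph} at $e$ is a set
\[
\cN=\{(p,z)\mid x=\gamma(p,q)\},\qquad \gamma\text{ regular},\quad\gamma(0,0)=0,
\]
such that $(\phi_tp,S_tz)\in\cN$ whenever $(p,z)\in\cN$ is near $(0,e)$ and $0<t\le1$. We always require that
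\begin{equation}\label{gap}
\lambda_{J+1}/2>r\beta+1 ,
\end{equation}
where $\beta$ bounds the moduli of the eigenvalues of the model. This is not a gap condition: the model does not use the modes just below $J$.

\subsection*{Passing an equilibrium}
In the next three lemmas, $e$ is the lowest equilibrium in $\cA^c$, and $c'>E(e)$ is close to $E(e)$. Note that $\Sigma^{c'}\cap W^s(e)$ shrinks to $e$ as $c'\to E(e)$.

\begin{lemma}\label{passage}
Let a model be given near $\cA^c$, linear near $e$. Let $\cN$ be an invariant graph that contains the diagonal over $W^u(e)$ near $e$, and suppose that $D_p\gamma(0,0)$ is injective. Let $\iota$ be an integral manifold along $\cA^{c'}$ whose graph contains the diagonal over $\cA^{c'}$ and lies in $\cN$ near $\Sigma^{c'}\cap W^s(e)$.

Then $\iota$ extends to an integral manifold along $\cA^c$ whose graph contains the diagonal and lies in $\cN$ near $e$. In the chart \eqref{chart}, $D\iota_0(0)=(D_p\gamma(0,0),0)$.
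\end{lemma}

\begin{proof}
Transport defines $\iota$ near every point of $\cA^c\setminus W^u(e)$. Its graph lies in $\cN$ near the points of $\Gamma=W^s(e)\setminus\{e\}$ below the level $c'$. Let $q'$ be its $q$-component there.

Let $\Theta(p,q)$ be the point with coordinates $(\gamma(p,q),q)$. Let $H(p,q)$ be the value at $\Theta(p,q)$ of $G$ minus its Taylor polynomial of degree one at $e$. We use the invariance of $\cN$ and uniqueness for the Cauchy problem. They show that $\Theta(p,q(p))$ is a solution exactly when, along the orbits of the model,
\begin{equation}\label{fiber}
q(t)=\cT(t)q(0)+\int_0^tQ_J\cK(t-s)H(p(s),q(s))\,ds,\qquad \bL=\bL_e .
\end{equation}

Take a small $\delta$. Let $\theta$ be a smooth function of $|p^s|/\delta$, equal to $1$ for $|p^s|\le\delta$ and to $0$ for $|p^s|\ge2\delta$. Let $\dot\theta$ be its derivative along $V$. Near the collar $\delta\le|p^s|\le2\delta$, choose a cutoff $\chi$ that is constant along orbits, equals $1$ near $\Gamma$, and is supported where $q'$ is defined. On the set $|p^u|<\delta$ we solve
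\[
q(p)=\int_0^\infty\Bigl[Q_J\cK(t)\,\theta H\bigl(\cdot,q+(1-\theta)\chi q'\bigr)+\cT(t)\,\dot\theta\chi q'\Bigr](\phi_{-t}p)\,dt .
\]

As $\delta\to0$, the function $\dot\theta$ stays bounded and $\chi q'$ becomes small. The Lipschitz constant of $H$ tends to $0$ at the origin. By Lemma \ref{linear}, the right-hand side is therefore a contraction of a small ball in the supremum norm.

Differentiating $l\le r$ times produces a factor $e^{l\beta t}$, which is absorbed by \eqref{gap}. The $l$th derivative of $q$ enters linearly, with a small coefficient. By induction on $l$, the iterates are bounded in $C^r$. Lemma \ref{linear} and dominated convergence give convergence of the fixed point as $\eps\to0$. So the fixed point is regular.

For $|p^s|<\delta$ the fixed point satisfies \eqref{fiber}, and so it defines a solution. On the orbits where $\chi=1$ it equals $\theta q'$, by uniqueness. Every point of $\cA\setminus W^u(e)$ close enough to $e$ lies on such an orbit. Hence the new solution agrees with $\iota$ near those points.

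For $p^s=0$, the fixed point is the only small solution of \eqref{fiber} on a negative half-line. So the graph contains the diagonal over $W^u(e)$ near $e$. Transport along $W^u(e)$ now completes the extension.

The map $D\iota_0(0)$ intertwines the two linear flows. By \eqref{gap} its $q$-component vanishes, which gives the stated formula. Thus $\iota_0$ is an immersion at $e$. By Lemma \ref{compact}(1), it is an immersion along all of $\cA^c$.
\end{proof}

\subsection*{Adding directions backward in time}
A \emph{datum at level $c$} consists of three objects:
\begin{itemize}
\item an integral manifold $\iota^0\colon M\to Z$ along $\cA^c$, where $M$ is a regular family of submanifolds of $\R^m$;
\item an extension $V$ of the vector field of $M$ to a neighborhood of $\Sigma^c$ in $\R^m$;
\item a \emph{constraint} $\Psi$.
\end{itemize}
A constraint is a regular map $\Psi(p,z)\in\R^d$, $d\ge0$, defined near the diagonal over $\Sigma^c$. It is required to be constant along the orbits of $(\phi_t,S_t)$, to vanish on the graph of $\iota^0$, and to satisfy $D_z\Psi(X)=\R^d$.

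Once $V$ has been extended tangentially to $M$, the formula $\Psi(\phi_tp,S_tz)$ extends $\Psi$ near every diagonal point whose forward orbit meets $\Sigma^c$. The three properties persist; for the last one, use Lemma \ref{compact}(1). The following lemma is the main step.

\begin{lemma}\label{control}
Given a datum at level $c$, one can extend $V$ near $\cA^c$, tangentially to $M$ and linearly near $e$, and find an invariant graph $\cN$ at $e$, such that:
\begin{enumerate}
\item $\cN$ contains the graph of $\iota^0$ near $e$;
\item $\Psi=0$ on $\cN$ near each diagonal point that is close to $e$ and not in $W^s(e)$;
\item $D_p\gamma(0,0)$ is injective and agrees with $D(\pi_J\iota^0)$ on $T_eM$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the model.} By Lemma \ref{compact}(3) there is an $n$, with $\lambda_n>0$, such that
\begin{equation}\label{cov}
\|\zeta\|\le2\|\zeta|_{P_nX}\|
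\end{equation}
for every linear combination $\zeta$ of the components of $D_z\Psi$ over $\cA^c\cap W^u(e)\setminus\{e\}$. These covectors do not depend on the extension of $V$.

Choose a finite set $I$ such that $p'=(\psi_i\circ\iota^0)_{i\in I}$ is a chart of $M$ at $e$. Complete it to a chart $p=(p',s)$ of $\R^m$ with $M=\{s=0\}$. Let $\lambda>4\lambda_n+4$ be a large number, to be fixed in Step 3. Index the components of $s$ by a set $B$, disjoint from $I$, with $\lambda_j\ge\lambda$ for $j\in B$. Near $e$ put
\[
\dot p'_i=-\mu_ip_i'\quad(i\in I),\qquad \dot s_j=-\mu_js_j\quad(j\in B).
\]
A partition of unity joins this field to the given one, without changing it on $M$.

Choose $J$ beyond $I$ and $B$ so that \eqref{gap} holds and $\|\cT(1)Q_J\|\le e^{-\lambda}/4$. Regard $s$ as a vector of $\R^J$, and put
\[
g(p)=\pi_J\iota^0(p',0)+s .
\]
Then $g\circ\phi_t=e^{-t\Lambda}g$, and $Dg(0)$ is injective. If $W^u(e)=\{e\}$, we take $\gamma=g$ and are done. Otherwise we correct $g$ in its first $n$ components.

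By \eqref{chart}, in a ball of radius $O(\delta)$ about $e$ we have
\[
\|D_xY_t\|\le C\delta,\quad \|D_qY_t\|\le C\quad(0<t\le1),\qquad \|D_qY_1\|\le e^{-\lambda}/2 .
\]
Consider two orbits in this ball whose $x$-components differ by at most $\alpha e^{\lambda(T-t)}$ on $[0,T]$. Summing a geometric series shows that their $q$-components satisfy
\begin{equation}\label{dq}
\|\Delta q(T)\|\le Ce^{-\lambda T}\|\Delta q(0)\|+C\delta\alpha ,
\end{equation}
with $C$ independent of $\delta$ and $T$.

\emph{Step 2: the correction.} At $\eps=0$, the sphere $\mathbb S=\{|p^u|=\delta,\ p^s=0\}$ lies in $W^u(e)$. By \eqref{cov}, the derivative of $\Psi$ with respect to $(x_1,\dots,x_n)$ is onto over $\mathbb S$. Let $\mathcal R(p)$ be its right inverse of minimal norm. Then \eqref{cov} gives $\|\mathcal RD_q\Psi\|\le C_1$, with $C_1$ independent of small $\delta$. We fix $\delta$ so small that $CC_1\delta\le1/8$, with $C$ as in \eqref{dq}.

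Extend $\mathcal R$ to $\{p^u\ne0\}$, independently of $p^s$, by the rule $\mathcal R(\phi_tp)=e^{-t\Lambda}\mathcal R(p)$. Let $T=T(p)$ be the time at which $|(\phi_Tp)^u|=\delta$. For $(p,q)$ near $0$ with $p^u\neq0$, the time $T$ is large. For $b\in\R^d$ with $|b|\le e^{-\lambda T/2}$, define
\[
\mathcal F(p,q,b)=\Psi\bigl(\phi_Tp,\ S_T(g(p)+\mathcal R(p)b,\,q)\bigr).
\]
Since $\lambda>4\lambda_n+4$, the term $e^{-t\Lambda}\mathcal R(p)b$ is $O(e^{-T})$ on $[0,T]$. So the orbit stays in the ball. By \eqref{dq} it ends close to the diagonal over $\mathbb S$, and $\mathcal F$ is defined.

We compare the orbit for $b=0$ with $\iota^0(\phi_t(p',0))$, along which $\Psi=0$. The model points and the $x$-components differ by $s(t)=O(e^{-\lambda t})$. By \eqref{dq},
\[
\mathcal F(p,q,0)=O(e^{-\lambda T}).
\]

Next, give $\R^d$ the norm $|\mathcal R(\phi_Tp)b|$. The derivative $D_b\mathcal F$ has two terms. The term coming from $x$ is close to the identity when $T$ is large and $\eps$ is small. The term coming from $q$ has norm at most $2CC_1\delta\le1/4$, by \eqref{dq}. Thus $\|I-D_b\mathcal F\|\le1/2$. Hence $\mathcal F$ has a unique zero $b(p,q)$, and $b=O(e^{-\lambda T})$. We put
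\[
a(p,q)=\mathcal R(p)b(p,q)\quad(p^u\ne0),\qquad a=0\quad(p^u=0),\qquad \gamma=g+a .
\]

\emph{Step 3: regularity.} Because $\Psi$ is constant along orbits, we may replace $T$ in the definition of $\mathcal F$ by a locally constant integer within distance $1$ of $T$. Then $S_T$ is an iterate of $S_1$. By the chain rule, the derivatives of $\mathcal F$ and $\mathcal R$ up to order $r$ are $O(e^{C_2T})$.

The exponent $C_2$ depends only on $r$, $\lambda_1$, $\lambda_n$ and a bound for $DS_1$ near $e$. It does not depend on $\lambda$, $B$, $J$ or $\delta$. These affect only constant factors, since $\phi_t$ contracts the variable $s$ and the chart \eqref{chart} is used only once.

Implicit differentiation bounds the derivatives of $a$ by $O(e^{C_3T})$. The time $T$ varies by at most $1$ on balls of radius $e^{-C_4T}$. Both $C_3$ and $C_4$ are again independent of $\lambda$. On the other hand,
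\[
a=O(e^{-(\lambda-\lambda_n-1)T}).
\]
Apply \eqref{interp} with $\rho=e^{-(C_3+C_4+1)T}$, and fix $\lambda$ large in terms of $r$, $C_3$, $C_4$ and $\lambda_n$. Then all derivatives of $a$ of order less than $r$ are $O(e^{-T})$, uniformly in $\eps$.

So $a$ is $C^{r-1}$ across $p^u=0$, and its derivatives vanish there. For bounded $T$ it converges as $\eps\to0$, by the implicit function theorem. Hence $a$ is regular.

The equation $\mathcal F=0$ is unchanged when the initial point is moved along its orbit. By uniqueness of $b$, the graph is invariant. On the graph of $\iota^0$ the zero is $b=0$, which gives (1). Property (2) is the equation $\mathcal F=0$, and (3) follows from $Da(0,0)=0$.
\end{proof}

At the level $c'$ there are now two requirements: to lie in $\cN$ near $W^s(e)$, and to satisfy $\Psi=0$ elsewhere. We merge them into one.

\begin{lemma}\label{patch}
Let $\iota^0\colon M\to Z$ be an integral manifold along $\cA^{c'}$, and let $V$ be tangent to $M$. Put $\Sigma_1=\Sigma^{c'}\cap W^s(e)$. Let $\cN$ be an invariant graph that contains the graph of $\iota^0$ near $\Sigma_1$. Let $\Psi$ have the three properties of a constraint over $\Sigma^{c'}\setminus\Sigma_1$, and suppose that Lemma \ref{control}(2) holds.

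Then there is a constraint $\Psi'$ at level $c'$ whose zero set lies in $\cN$ near $\Sigma_1$, and in $\{\Psi=0\}$ near every other point of $\Sigma^{c'}$.
\end{lemma}

\begin{proof}
Take a hypersurface of $\R^m$ that contains $\Sigma^{c'}$ and is transversal to $V$. Let $\tau(p)$ be the time from it, so that $\dot\tau=1$. Functions on the hypersurface will be extended so as to be constant along orbits.

Choose cutoffs $\chi_1$ and $\chi_2$ on the hypersurface as follows. The function $\chi_1$ is supported close to $\Sigma_1$, and $\chi_2$ vanishes near $\Sigma_1$. Near each point of $\Sigma^{c'}$, at least one of them is identically $1$.

Put $\Psi_0=x-\gamma(p,q)$. By compactness there is a finite-dimensional space $Y\subset X$ on which $D_z\Psi_0$ is onto over $\Sigma^{c'}\cap\operatorname{supp}\chi_1$, and $D_z\Psi$ is onto over $\Sigma^{c'}\cap\operatorname{supp}\chi_2$. Let $\Pi$ be the orthogonal projection onto $Y$. Let $\bar\iota$ be a regular extension of $\iota^0$ off $M$.

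Take a smooth $\theta\ge0$ with integral $1$ and support in $]t_1,2t_1[$, where $t_1$ is small. For a map $h(p,z)$ set
\[
[h](p,z)=\int\theta(\tau(p)+t)\,h(\phi_tp,S_tz)\,dt .
\]
This is regular and constant along orbits. At $\eps=0$ we have $D_z[h]|_Y\to D_zh|_Y$ as $t_1\to0$. Put
\[
\Xi=[\Pi(z-\bar\iota(p))],\qquad\Psi_1=[\Psi_0],\qquad\Psi_2=\Psi .
\]
For small $t_1$, the map $D_z\Xi|_Y$ is invertible and $D_z\Psi_1|_Y$ is onto. The zero set of $\Psi_1$ contains $\cN$ and has the same codimension, so the two coincide locally.

On the hypersurface, at $\eps=0$ and $z=\bar\iota(p)$, let $C_i=D_z\Psi_i|_Y(D_z\Xi|_Y)^{-1}$. Let $R_i$ be smooth right inverses of the $C_i$. Define
\[
\Xi'=\Xi+\chi_1R_1(\Psi_1-C_1\Xi),\qquad \Psi'=\Xi'+\chi_2R_2(\Psi_2-C_2\Xi').
\]
On the diagonal, $D_z\Psi'|_Y=D_z\Xi'|_Y=D_z\Xi|_Y$. So $\Psi'$ is a constraint.

Where $\chi_2=1$ we have $C_2\Psi'=\Psi$. Where $\chi_1=1$ we have $C_1\Xi'=\Psi_1$. In the latter region, $\Xi'=0$ therefore implies $(p,z)\in\cN$, hence $\chi_2\Psi=0$, and hence $\Psi'=0$. The zero sets of $\Xi'$ and $\Psi'$ have the same codimension, so they coincide locally. This proves both inclusions.
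\end{proof}

\begin{proposition}\label{thicken}
For every datum at level $c$ there are an extension of $V$ to a neighborhood of $\cA^c$ in $\R^m$, and an $m$-dimensional integral manifold $\iota$ along $\cA^c$ for this model, with the following properties. The graph of $\iota$ contains the diagonal, and $\Psi(p,\iota(p))=0$ near $\Sigma^c$. At each equilibrium of $\cA^c$ the model is linear in a suitable chart, and the tangent space of $\iota_0$ contains that of $\iota^0_0$.
\end{proposition}

\begin{proof}
We use induction on the number of equilibria in $\cA^c$. If there are none, then $\cA^c$ is empty.

Otherwise, Lemmas \ref{control} and \ref{patch} give a datum at a level $c'$ just above the lowest equilibrium $e$. We keep $V$ below this level and apply the induction hypothesis above it. Then we extend the resulting integral manifold by Lemma \ref{passage}.

It remains to check the constraint. A point of $\Sigma^c\setminus W^u(e)$ comes from $\Sigma^{c'}\setminus W^s(e)$, where $\Psi'=0$ implies $\Psi=0$. A point of $\Sigma^c\cap W^u(e)$ comes from a point close to $e$. There the graph lies in $\cN$, and Lemma \ref{control}(2) applies. The assertion about the tangent space follows from Lemmas \ref{control}(3) and \ref{passage}.
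\end{proof}

\subsection*{The manifold}

\begin{proposition}\label{exist}
There is an integral manifold along $\cA$, of any prescribed class, whose model is an open subset of some $\R^m$. At each equilibrium the model is linear in a suitable chart, and the tangent space contains every $\varphi_j$ with $\lambda_j\le\nu+3$.
\end{proposition}

\begin{proof}
Suppose that such a manifold $\iota$ is given along $\cA^{c_1}$. At the start, $\cA^{c_1}$ is empty. Let $e$ be the highest equilibrium below $c_1$. We construct a manifold along $\cA^c$, for some $c$ just below $E(e)$.

By Lemma \ref{compact}(1), $S_t\circ\iota$ is an integral manifold along $S_t\cA^{c_1}$. Call its image $\cM$. For large $t$ it contains any given compact subset of $\cA^c\setminus W^u(e)$, and its germ at such a point does not depend on $t$. By Lemma \ref{compact}(2) and (3), there is an $m_0$ with $\lambda_{m_0}>0$ and
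\begin{equation}\label{m0}
\|\xi\|\le2\|P_{m_0}\xi\| .
\end{equation}
This holds for all differences $\xi$ of points of $\cA$, and for all tangent vectors to $\cM$ along $S_t\cA^{c_1}$, uniformly in $t$.

Choose $m>m_0$ with $\lambda_{m+1}>\max(\nu+3,\,r(\lambda_{m_0}+1)+1)$. Near $e$ the model will be $\dot p_i=-\mu_ip_i$, $i\le m$. Choose $J>m$ according to \eqref{gap}.

\emph{The invariant graph.} By \eqref{m0}, the map $\pi_{m_0}$ is injective on $\cA$ near $e$, and it is an immersion on $\cM$ there. Write $x=(x^u,x^s)\in\R^{m_0}$, and take a small $\delta$. Then $\pi_{m_0}$ embeds $\cM$ near the compact set of points of $W^s(e)$ close to $e$ with $|x^s|=\delta$. The image is transversal to the cylinder $|x^s|=\delta$.

For $m<j\le J$, extend the function $\psi_j\circ(\pi_{m_0}|_{\cM})^{-1}$ to a regular, compactly supported function $h_j$ on this cylinder. Put
\[
g_j(e^{-t\Lambda}x)=e^{-\mu_jt}h_j(x)\quad(|x^s|=\delta),\qquad g_j=0\quad(x^s=0).
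\]
At the point $e^{-t\Lambda}x$, the derivatives of $g_j$ up to order $r$ are $O(e^{(r\mu_{m_0}-\mu_j)t})=O(e^{-t})$. So $g_j$ is regular near $0$, and $Dg_j(0)=0$.

Regard $g_j$ as a function of the first $m_0$ components of $p$. Then
\[
\gamma(p,q)=(p,g_{m+1}(p),\dots,g_J(p))
\]
defines an invariant graph $\cN$. It contains the pairs $(\pi_mz,z)$, $z\in\cM$, near the points of $W^s(e)\setminus\{e\}$ close to $e$. It also contains these pairs for $z\in W^u(e)$ near $e$. Indeed, a function $\psi_j$ with $\lambda_j>0$ vanishes on orbits that converge to $e$ backward in time.

\emph{The model.} Let $L(z)=(\ell_1,\dots,\ell_m)(z-e)$, taken at $\eps=0$. Put
\[
\mathbf j=L+\chi\cdot(\pi_m-L),
\]
where $\chi$ is a standard cutoff, equal to $1$ on the ball $B_\rho(e)$ and supported in $B_{2\rho}(e)$. At $\eps=0$ the second term has Lipschitz constant $O(\rho)$. For small $\rho$, \eqref{m0} shows that $\mathbf j$ is injective on $\cA$, and that it is an immersion on $\cM$ along $\cA$. We take $\mathbf j(\cA)$ as the copy of $\cA$ in $\R^m$.

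Choose $c<E(e)<c'$ so close to $E(e)$ that $\cA^c\cap W^u(e)$ and $\Sigma^{c'}\cap W^s(e)$ lie in $B_{\rho/2}(e)$. We also require that the second set lie where $\cN$ has the properties just described. Take $t$ so large that $\cM$ contains the compact set $\cA^{c'}\cup(\cA^c\setminus B_{\rho/2}(e))$. Near this set put $M=\mathbf j(\cM)$ and $\iota^0=(\mathbf j|_{\cM})^{-1}$.

In the part of $M$ that comes from $B_\rho(e)$, the vector field of $M$ agrees with the linear one. A partition of unity thus gives a model near $\cA^c$ that is tangent to $M$ and linear near $\mathbf j(\cA^c\cap \overline{B_{\rho/2}(e)})$.

Lemma \ref{patch}, with $d=0$, now gives a datum at level $c'$. We apply Proposition \ref{thicken} to it, and then Lemma \ref{passage}. The result is an integral manifold along $\cA^c$. Its tangent space at $e$ is spanned by $\varphi_1,\dots,\varphi_m$, and the tangent spaces at the earlier equilibria have only grown. After finitely many steps we reach all of $\cA$.
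\end{proof}

Put $\Phi_\eps=\mathbf u_\eps\circ\iota_\eps$. The copy of $\cA$ is asymptotically stable for $V_0$. So it has arbitrarily small smooth neighborhoods on whose boundary $V_0$ points strictly inward \cite{W}. The same is then true of $V_\eps$ for small $\eps$.

Fix one such neighborhood $U_0$, so small that on $\overline{U_0}$ the map $\Phi_\eps$ is an embedding into $H_0$ and $|\Phi_\eps|\le R+1$. We also arrange that the zeros of $V_\eps$ in $\overline{U_0}$ are only the equilibria considered above. The cutoff of $f$ is inactive on this set. Hence statements (1) and (2) of Theorem \ref{main} hold for any smaller neighborhood $U$ of the same kind.

\subsection*{Attraction of weak solutions}
We return to the original $f$. Until the passage to the limit, $u$ solves $(H_\eps)$ with nonlinearity $f_n$, where $n\ge R+2$. No constant will depend on $n$.

Put $W(u)=-\int_0^uf_n\,ds$. Assumption \ref{A2} implies that $W+C_0u^2/2$ is convex, and that
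\begin{equation}\label{W}
-C\le W\le|F|+C_0u^2/2,\qquad |f_n|\le C(1+u^2+W^+).
\end{equation}
For $p\in\overline{U_0}$, let $\bar u(t)=\Phi_\eps(\phi_tp)$ and $w=u-\bar u$. Both $\bar u$ and $\bar u_t$ are bounded in $L^\infty$. Define
\[
d(t;p)^2=\|(w,w_t)\|_\eps^2+\int_{\{|u|>R+2\}}W^+(u)\,dx .
\]

\begin{lemma}\label{relative}
For $t\ge0$,
\begin{gather}
d(t;p)^2+\int_0^t|w_t|^2\,ds\le Ce^{Ct}d(0;p)^2,\label{gron}\\
d(t+1;p)^2\le C\int_t^{t+1}|w|^2\,ds+C\eps\,d(t;p)^2.\label{smooth}
\end{gather}
Moreover, $\varrho=f_n(u)-f(\bar u)-\partial_uf(\bar u)w$ satisfies $\|\varrho\|_{L^1}\le Cd(t;p)^2$.
\end{lemma}

\begin{proof}
Put
\[
B=W(u)-W(\bar u)-W'(\bar u)w+\tfrac12(C_0+1)w^2\ge\tfrac12w^2 .
\]
Where $|u|\le R+2$ we use Taylor's formula. Elsewhere we use \eqref{W} and $|w|\ge1$. This shows that $B$ is comparable to $w^2+1_{\{|u|>R+2\}}W^+(u)$, and that $|\varrho|\le CB$.

So $\mathcal H=\frac12\|(w,w_t)\|_\eps^2+\int B\,dx$ is comparable to $d^2$. Differentiation gives
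\[
\mathcal H'=-|w_t|^2-\int\varrho\,\bar u_t\,dx+(C_0+1)\langle w,w_t\rangle\le-\tfrac12|w_t|^2+C\mathcal H .
\]
This proves \eqref{gron}.

By convexity, $(W'(u)-W'(\bar u))w+(C_0+1)w^2\ge B$. Multiply the equation for $w$ by $\theta w$, where $\theta\ge0$ is a fixed bump function in $]t,t+1[$. We get
\[
\int\theta\mathcal H\,ds\le C\int_t^{t+1}(|w|^2+\eps|w_t|^2)\,ds .
\]
The differential inequality above bounds $\mathcal H(t+1)$ by $C\int\theta\mathcal H\,ds$, and it bounds $\int_t^{t+1}|w_t|^2ds$ by $C\mathcal H(t)$. This proves \eqref{smooth}.
\end{proof}

\begin{proposition}\label{contract}
There are a neighborhood $U\Subset U_0$ as above and numbers $T,d_0,\eps_0>0$ with the following property. If $0<\eps\le\eps_0$, $p\in\overline U$ and $d(0;p)\le d_0$, then there is a $p'\in U_0$ with
\[
\phi_Tp'\in U,\qquad d(T;p')\le e^{-\nu T}d(0;p).
\]
\end{proposition}

\begin{proof}
First let $\eps=0$. The linearization of $(P)$ along $\Phi_0(\phi_tp)$ acts on the quotients of $H_0$ by the tangent spaces $D\Phi_0(\phi_tp)\R^m$. The norm of the time-one map on these quotients is continuous in $p$. At an equilibrium it is at most $e^{-\nu-3}$, by Proposition \ref{exist}.

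Fix small neighborhoods of the equilibria. Since $E$ decreases, an orbit in $\cA$ lies outside them at only a bounded number of integer times. So the time-$t$ map has norm at most $C_*e^{-(\nu+2)t}$ for $p\in\cA$.

Take $T$ large. Then take $U$ so small that this bound holds on $\overline U$ at $t=T-1$, with $2C_*$ in place of $C_*$.

Suppose that the assertion fails along a sequence with $\eps_i\to0$, $p_i\to p$ and $d_i=d(0;p_i)\to0$. By \eqref{gron} we have $d_i>0$. By \eqref{gron} again, the functions $w_i/d_i$ are bounded in $L^\infty(0,T;H_1)\cap H^1(0,T;H_0)$. So a subsequence converges in $C([0,T],H_0)$ to a function $\omega$ with $|\omega(0)|\le C$.

We have $\|\varrho_i/d_i\|_{L^1}\to0$. Testing with the eigenfunctions of $\bA$, which are bounded, shows that $\omega$ solves the linearization of $(P)$ along $\Phi_0(\phi_tp)$. Hence there is a $\xi\in\R^m$ with
\[
|\omega(t)-D(\Phi_0\circ\phi_t)(p)\xi|\le Ce^{-(\nu+2)T},\qquad T-1\le t\le T,
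\]
where $C$ does not depend on $T$.

Put $p_i'=p_i+d_i\xi$. The quotient $(u_i-\Phi_{\eps_i}(\phi_tp_i'))/d_i$ converges to the function just estimated. Also $d(T-1;p_i')=O(d_i)$. By \eqref{smooth},
\[
\limsup_{i\to\infty}d(T;p_i')/d_i\le Ce^{-(\nu+2)T}<e^{-\nu T},
\]
if $T$ was chosen large enough. Finally, $\phi_Tp_i'\to\phi_Tp\in U$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove (3)--(5).

\emph{An absorbing set.} We have $-uf_n\ge-C$ and, by convexity, $-uf_n\ge W-C_0u^2/2$. So $-uf_n\ge\eta(W-C_0u^2/2)-C$ for every $\eta\in\,]0,1]$. Take $\eta$ small and $\eps\le1/4$. Then
\[
\mathcal L=\tfrac12\|(u,u_t)\|_\eps^2+\int W(u)\,dx+\eps\langle u,u_t\rangle+\tfrac12|u|^2
\]
satisfies $\mathcal L'+c\mathcal L\le C$, with $c>0$. By \eqref{W}, the quantity $\|(u,u_t)\|_\eps^2+\int W^+dx$ is bounded by a fixed constant after a time that depends only on $\rho$. We restart the solution at that time. The energy identity then gives $\int_0^\infty|u_t|^2dt\le C$.

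\emph{Approach to the manifold.} Let $v$ solve $(P)$ with nonlinearity $f_n$ and $v(0)=u(0)$. Then $\int_0^\infty|v_t|^2dt\le C$. Multiplying the difference of the two equations by $u-v$ gives
\[
\frac d{dt}\Bigl(\tfrac12|u-v|^2+\eps\langle u_t,u-v\rangle\Bigr)\le C_0|u-v|^2+\eps\langle u_t,u_t-v_t\rangle .
\]
Hence $|u-v|^2\le C_\tau\eps$ on $[0,\tau]$.

By comparison, $|v(t)|\le R+e^{-t\bA}|v(0)|$ pointwise. After a fixed time we therefore have $|v|\le R+1$, and from then on $v$ approaches $\cA$ at a uniform rate. Given $\eta>0$, there is thus a fixed time $\tau$ and a point $p$ of the copy of $\cA$ with $|v(\tau)-\Phi_0(p)|\le\eta$. It follows that
\[
|u(\tau+t)-\Phi_\eps(\phi_tp)|\le C\eta+o(1),\qquad 0\le t\le1,
\]
uniformly as $\eps\to0$. Take $\eta$ small, and then $\eps_0$ small. By \eqref{smooth}, the hypothesis of Proposition \ref{contract} holds at the time $\tau+1$. This choice of $\eps_0$ does not depend on $\rho$.

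\emph{Iteration.} We apply Proposition \ref{contract} repeatedly and use \eqref{gron}. This gives a time $T_0=T_0(\rho)$ and points $p_l\in\overline U$ with the following property. The functions $\bar u_l(s)=\Phi_\eps(\phi_sp_l)$ satisfy
\begin{equation}\label{shadow}
\bigl\|(u,u_t)(T_0+lT+s)-(\bar u_l,\partial_s\bar u_l)(s)\bigr\|_\eps\le Ce^{Cs}e^{-\nu lT},\qquad s\ge0,\ l\ge0 .
\end{equation}
Now let $n\to\infty$. Along a diagonal subsequence the points $p_l$ converge, and the norm is weakly lower semicontinuous. So \eqref{shadow} holds for every weak solution.

Taking $s\in[0,T]$ gives (3). For large $s$, the set $\phi_s\overline U$ is close to the maximal invariant set. Taking first $s$ large and then $l$ large gives (5).

\emph{Tracking.} By \eqref{shadow}, $|p_{l+1}-\phi_Tp_l|=O(e^{-\nu lT})$. The energy of $(H_\eps)$ is a Lipschitz strict Lyapunov function for $V_\eps$, and these errors are summable. Hence every limit point of $(p_l)$ is an equilibrium. There are finitely many equilibria, so $(p_l)$ converges to one of them.

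In the linear chart at that equilibrium, each coordinate satisfies
\[
p^i_{l+1}=e^{-\mu_iT}p_l^i+O(e^{-\nu lT}).
\]
We may assume that $\nu>1$. If $\mu_i<\nu-1/2$, then $p_l^i=c_ie^{-\mu_ilT}+O(e^{-\nu lT})$, with $c_i=0$ when $\mu_i<0$. Otherwise $p^i_l=O(e^{-(\nu-1)lT})$, and we put $c_i=0$. By \eqref{shadow}, the orbit with coordinates $c_ie^{-\mu_i(t-T_0)}$ tracks $u$ at the rate $\nu-1$. Carrying out the construction with $\nu+1$ in place of $\nu$ proves (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Fix $l\ge2$ and indices $j,i_1,\dots,i_l$. Let $\mathcal O$ be the set of $(g,b)$ for which every equilibrium is hyperbolic and satisfies $\lambda_j\ne\lambda_{i_1}+\dots+\lambda_{i_l}$. By Baire's theorem it suffices to show that $\mathcal O$ is open and dense.

By the maximum principle, the equilibria are bounded in $L^\infty$, locally uniformly in $(g,b)$. So they form a compact set which depends upper semicontinuously on $(g,b)$. The implicit function theorem and the continuity of eigenvalues show that $\mathcal O$ is open.

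For density, choose a finite-dimensional space $Y\subset L^\infty$ with $Y+\bL_e(D(\bA))=H_0$ for all equilibria $e$. Consider the pairs $(u,h)$ such that $h\in Y$ is small and $u$ is an equilibrium for $(g+h,b)$. They form a smooth manifold of dimension $\dim Y$. By Sard's theorem there are arbitrarily small $h$ for which all equilibria are hyperbolic.

Now treat these finitely many equilibria one after another. Replacing $(g,b)$ by $(g-\beta e,b+\beta)$, with $\beta\in\R$, keeps $e$ an equilibrium and lowers each of its eigenvalues by $\beta$. This changes $\lambda_j-\lambda_{i_1}-\dots-\lambda_{i_l}$ by $(l-1)\beta$. A small $\beta$ therefore removes the resonance at $e$ and preserves what has already been achieved.
\end{proof}

\begin{remark}
On the unbounded domains admitted in \cite{PR}, an inertial manifold of class $C^1$ need not exist. Take $\Omega=\R^3$, the operator $1-\Delta$, and $f=\chi(x)(\lambda u^2-u^3)$, where $\chi\ge0$ is a bump function and $\lambda$ is large. The attractor is connected, and it contains both $0$ and a nonzero minimizer of the energy. Suppose that it lies in a positively invariant finite-dimensional $C^1$ manifold. The tangent space at $0$ is then a nonzero finite-dimensional subspace invariant under the linearized flow. This is impossible for every $\eps\ge0$, because $1-\Delta$ has no eigenvalues.
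\end{remark}

\end{document}
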